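\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\bar{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\slr}{\mathfrak{sl}(2,\RR)}

\begin{document}
\title{Prequantization by Arbitrary Circle Actions}
\author{Claude}
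\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a manifold with a circle action, not necessarily free, carries a Dirac-Jacobi structure prequantizing a given Dirac structure on its orbit space, and we classify these structures. For free actions the criterion is the integrality condition of Weinstein and Zambon. Fixed points of codimension four weaken that condition: it need only hold away from compact leaves with isotropy $\su$, for a class of charge at most one around each of them. We obtain closed Poisson manifolds which are prequantized, faithfully, by a circle action but by no circle bundle. Finally, we extend the criterion to twisted Dirac manifolds, where a nonexact twist rules out free actions.
\end{abstract}

\section{Introduction}

A prequantization of a Dirac manifold $(P,L)$ realizes its admissible functions as vector fields on a manifold $Q$ with one more dimension. The constant function $1$ generates a circle action on $Q$ whose orbit space is $P$. This action is usually required to be free. Our purpose is to remove that requirement and to find out what is gained by doing so.

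\subsection{Free prequantization}
The construction of Kostant and Souriau was carried over to Poisson manifolds by Huebschmann \cite{Hu}, Vaisman \cite{Va}, and Chinea, Marrero and de Le\'on \cite{CMdL}. Weinstein and Zambon treated Dirac manifolds. The Lie algebroid $L$, with anchor $\rho$, has a canonical 2-cocycle $\Upsilon$. Their main theorem (\cite{WZ}, Thm.~4.1) produces a Dirac-Jacobi structure on a principal circle bundle over $P$ whenever
\begin{equation}\label{WZcond}
[\Upsilon]=\rho^*c\quad\text{for some } c\in H^2(P,\ZZ).
\end{equation}
Zambon and Zhu \cite{ZZ} described this structure intrinsically and related it to the prequantization of groupoids (see also \cite{CZ}). Further developments are due to Vaisman \cite{Va2} and Hirota \cite{Hir}. All of these constructions use circle or line bundles.

\subsection{Prequantization with fixed points}
Section 8 of \cite{WZ} proposes to allow fixed points, on the evidence of a family of examples in which the fibers over a boundary component are collapsed. We know of no general existence theorem in this direction.

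Theorem \ref{main} gives a necessary and sufficient condition for every Dirac structure and every circle action, with no restriction on the stabilizers or on the singularities of the smooth orbit map. It consists of a local condition and an equation between two cohomology classes.

It turns out that collapsing boundary fibers never enlarges the class of prequantizable manifolds. Fixed points modelled on the Hopf map $\CC^2\to\RR^3$ do. Theorem \ref{remov} says that \eqref{WZcond} need only be solved on the complement of a closed union of compact leaves with isotropy $\su$, by a class with values $0$ or $\pm1$ on the linking spheres. No control of the solution near these leaves is required. If all other leaves have codimension at most one or isotropy $\slr$, this condition is also necessary for prequantization by any circle action whatsoever.

For instance, the sphere of radius $\kappa$ in $\su^*\times\RR$ violates \eqref{WZcond} for every $\kappa$. It can be prequantized by a circle action exactly when its largest leaf has area one, and $Q$ is then a 4-sphere.

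\subsection{Twisted prequantization}
Remark 4.2 of \cite{WZ} points out that \eqref{WZcond} makes no sense for twisted Dirac structures and suggests using a gerbe. Gerbes have been used to prequantize the corresponding groupoids \cite{LX}, and ordinary line bundles over twisted Poisson manifolds are studied in \cite{Pe}. Theorem \ref{twist} extends our criterion to circle actions twisted by a gerbe. Free actions can occur only if the 3-form is exact. With fixed points we find examples where it is not.

\subsection{Organization of the paper}
Sections \ref{dirac} and \ref{circle} contain preliminaries. The general criterion is proved in Section \ref{spaces}, and Section \ref{rep} shows that the resulting representation is faithful when $P$ is closed. Section \ref{mono} makes the criterion explicit for fixed points of Hopf type. Section \ref{leaves} treats leaves with isotropy $\su$ and gives examples, and Section \ref{twisted} deals with the twisted case. Section \ref{final} lists what remains open.

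\section{Dirac and Dirac-Jacobi manifolds}\label{dirac}

Manifolds may have boundary unless we say otherwise, and $U(1)=\RR/\ZZ$. For a bivector $\Lambda$ we write $\tilde\Lambda\xi=\Lambda(\cdot,\xi)$.

For sections $e_i=X_i\oplus\xi_i$ of $TP\oplus T^*P$ put
$$\langle e_1,e_2\rangle=\xi_1(X_2)+\xi_2(X_1),\qquad
[e_1,e_2]=[X_1,X_2]\oplus(\cL_{X_1}\xi_2-i_{X_2}d\xi_1).$$
On a maximal isotropic subbundle $L$, the expression $\langle[e_1,e_2],e_3\rangle$ is a totally skew tensor, and $L$ is a {\bf Dirac structure} if it vanishes \cite{Co}. Then $L$ is a Lie algebroid with anchor $\rho(X\oplus\xi)=X$. Its complex is $(\Omega^\bullet_L(P),d_L)$, and $\Upsilon(e_1,e_2)=\xi_1(X_2)$ is a cocycle. The {\bf isotropy} at $m\in P$ is the Lie algebra $L_m\cap T_m^*P$, which is the conormal space of the leaf through $m$.

Fix a maximal isotropic complement $C$ of $L$. For $\lambda\in L^*$, let $A_\lambda\oplus\alpha_\lambda$ be the element of $C$ whose pairing with $L$ is $\lambda$. Let $\ell(\xi)$ be the $L$-component of $0\oplus\xi$. Since $L$ and $C$ are isotropic, there is a bivector field $\Pi$ on $P$ such that
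\begin{equation}\label{Pi}
\tilde\Pi\xi=\rho\,\ell(\xi)=-A_{\rho^*\xi},\qquad\text{and}\qquad
\lambda(\ell(\xi))=\xi(A_\lambda).
\end{equation}
For a Poisson manifold we take $C=TP$, and $\Pi$ is the Poisson tensor. In general, if $d_mf$ and $d_mg$ lie in the isotropy at $m$, evaluating $[\ell(dg),\ell(df)]$ at $m$ gives
\begin{equation}\label{isot}
[d_mg,d_mf]=d_m\big(\Pi(df,dg)\big).
\end{equation}

Now let $\cE^1(Q)=(TQ\times\RR)\oplus(T^*Q\times\RR)$. The substitution
\begin{equation}\label{diracize}
(Y,f)\oplus(\theta,g)\longmapsto (Y+f\partial_t)\oplus e^t(\theta+g\,dt)
\end{equation}
turns its sections into sections over $Q\times\RR$, and we give $\cE^1(Q)$ the pairing induced at $t=0$. A maximal isotropic subbundle of $\cE^1(Q)$ is a {\bf Dirac-Jacobi structure} \cite{Wa} exactly when \eqref{diracize} takes it to a Dirac structure on $Q\times\RR$ (see \cite{IM} and Section 3 of \cite{WZ}).

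\section{Circle spaces}\label{circle}

\begin{definition}
A {\bf circle space} over $P$ is a $U(1)$-manifold $Q$ with a smooth invariant map $\pi:Q\to P$ inducing a homeomorphism $Q/U(1)\to P$, such that the union $Q_0$ of the free orbits is dense and is a smooth principal bundle over $P_0=\pi(Q_0)$.
\end{definition}

We denote by $E$ the generator of the action, by $F$ the fixed set, and by $\cO$ the algebra of smooth invariant functions on $Q$. This algebra contains $C^\infty(P)$ and may be larger. Choose a connection form $\sigma$ on $Q_0$, with $d\sigma=\pi^*\Omega$, and denote horizontal lifts by $^H$. A multivector field on $P_0$ {\bf lifts} if it is the projection of a smooth invariant multivector field defined on all of $Q$.

We will use de Rham's division lemma \cite{dR} in the following form. Consider smooth $\wedge^\bullet\RR^n$-valued functions of $x\in\RR^n$ and of parameters. Exterior multiplication by $x$ is exact in degrees less than $n$, and in degree $n$ its image consists of the functions vanishing at $x=0$. (This is the Koszul complex of $x_1,\dots,x_n$, a regular sequence by Hadamard's lemma.)

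\begin{lemma}\label{div}
A smooth vector field on $Q$ which is vertical on $Q_0$ is a smooth multiple of $E$. A $k$-vector field $\Theta$ on $P_0$ lifts iff $E\wedge\Theta^H$ extends smoothly to $Q$ and vanishes on $F$. The vanishing is automatic along components of $F$ of codimension greater than $k+1$.
\end{lemma}
\begin{proof}
Any lift $\hat\Theta$ satisfies $E\wedge\hat\Theta=E\wedge\Theta^H$, which proves necessity. For the other assertions we are given a smooth $W$ with $E\wedge W=0$ and must solve $W=E\wedge W'$. This is a local problem, trivial where $E\ne0$. Near a fixed point the action is linear, so $E=\sum_{i=1}^n x_i\epsilon_i$, where the $x_i$ are normal coordinates, the $\epsilon_i$ form a constant normal frame, and $n\ge2$ is the codimension of $F$. Apply the division lemma to the coefficient of each exterior monomial in the tangential directions. If $W$ is invariant, average $W'$.
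\end{proof}

\section{The prequantization spaces}\label{spaces}

Let $Q$ be a circle space over the Dirac manifold $(P,L)$.

\begin{definition}\label{defpre}
An {\bf almost prequantization} of $L$ on $Q$ is an invariant maximal isotropic subbundle $\bL\subset\cE^1(Q)$ such that
\begin{enumerate}
\item[(i)] $\bb=(-E,0)\oplus(0,1)$ is a section of $\bL$;
\item[(ii)] for all $u\in Q$ and $X\oplus\xi\in L_{\pi(u)}$ there is exactly one $Y\in T_uQ$ with $\pi_*Y=X$ and $(Y,0)\oplus(\pi^*\xi,0)\in\bL$.
\end{enumerate}
It is a {\bf prequantization} if it is a Dirac-Jacobi structure.
\end{definition}

Condition (i) makes $E$ the Reeb vector field. Existence in (ii) then says that $\pi$ is a forward Dirac-Jacobi map. Uniqueness is automatic for Jacobi structures. It excludes the pullback of $L$, which exists on every circle bundle and on which the constants act trivially.

We say that {\bf $L$ lifts to $Q$} if $\Pi$ and all $\rho(e)$, $e\in\Gamma(L)$, lift. By Lemma \ref{div} this is a local condition, which is empty over $P_0$.

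Let $\cC^k\subset\Omega^k_L(P_0)$ consist of the cochains whose values on sections of $L$ over $P$ extend to elements of $\cO$. If $L$ lifts, the vector fields $\rho(e)$ preserve $\cO$, so $\cC^\bullet$ is a subcomplex. Put
\begin{gather*}
\cB=\{\delta\in\cC^1: E\wedge A_\delta^H\text{ extends smoothly to }Q\},\\
H^2_L(P;Q)=\{\omega\in\cC^2:d_L\omega=0\}/d_L\cB .
\end{gather*}

\begin{theorem}\label{main}
Let $Q$ be any circle space over a Dirac manifold $(P,L)$. If $L$ lifts to $Q$, there is a $\beta\in\Omega^1_L(P_0)$ for which
\begin{equation}\label{hLambda}
h(e)=\rho(e)^H+\beta(e)E\quad(e\in\Gamma(L)),\qquad
\Lambda=\Pi^H+E\wedge A_\beta^H
\end{equation}
extend smoothly to $Q$, and the class
$$c_L(Q)=[\rho^*\Omega-d_L\beta]\in H^2_L(P;Q)$$
is independent of all choices. There is a prequantization of $L$ on $Q$ if and only if
\begin{equation}\label{cond}
L\text{ lifts to }Q\qquad\text{and}\qquad c_L(Q)=[\Upsilon].
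\end{equation}
In that case the prequantizations on $Q$ form an affine space over the space of $d_L$-closed elements of $\cB$.
\end{theorem}

The generators of $\bL$ used in \cite{WZ} involve $\sigma$, which cannot extend over a fixed point. We replace them by adapting the correspondence between Dirac and quasi-Poisson moment maps of Bursztyn, Crainic, Iglesias Ponte and \v Severa (\cite{BC}; \cite{BIS}, Sect.~3).

\begin{lemma}\label{pairs}
Almost prequantizations correspond bijectively to pairs consisting of an invariant bundle map $h:\pi^*L\to TQ$ and an invariant bivector field $\Lambda$ on $Q$ such that
\begin{equation}\label{compat}
\pi_*h=\rho,\qquad \pi_*\tilde\Lambda\eta=-A_{h^*\eta}\quad(\eta\in T^*Q).
\end{equation}
The subbundle $\bL$ is spanned by $\bb$ and, for $e=X\oplus\xi\in L$ and $\eta\in T^*Q$, by
$$\ba(e)=(h(e),0)\oplus(\pi^*\xi,0),\qquad
\bc(\eta)=(\tilde\Lambda\eta,\eta(E))\oplus(\eta-\pi^*\alpha_{h^*\eta},0).$$
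\end{lemma}
\begin{proof}
Let a pair be given, and write $\lambda=h^*\eta$. Then
$$\langle\ba(e),\bc(\eta)\rangle=\lambda(e)-\alpha_\lambda(X)-\xi(A_\lambda)=0,\qquad
\langle\bc(\eta),\bc(\eta)\rangle=2\alpha_\lambda(A_\lambda)=0,$$
and the other pairings clearly vanish. Suppose that $v$ is orthogonal to all the generators. Subtracting a multiple of $\bb$ and some $\bc(\eta)$, we bring it to the form $(Y,f)\oplus(\pi^*\zeta,0)$. Pairing with $\bb$ gives $f=0$, and pairing with the $\ba(e)$ gives $\pi_*Y\oplus\zeta\in L$. Subtracting $\ba(\pi_*Y\oplus\zeta)$ leaves $(Y',0)\oplus(0,0)$ with $\pi_*Y'=0$, and pairing with the $\bc(\eta)$ gives $Y'=0$. Thus the span is maximal isotropic at every point, hence a smooth subbundle. The last step also proves uniqueness in (ii).

Conversely, let $\bL$ be given and define $h$ pointwise by (ii). Consider the smooth map of vector bundles of equal rank
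\begin{gather*}
\Psi:\bL\oplus\pi^*T^*P\to\pi^*L\oplus T^*Q\oplus\RR,\\
\Psi\big((Y,f)\oplus(\theta,g),\zeta\big)=\big(\mathrm{pr}_L(\pi_*Y\oplus\zeta),\ \theta-\pi^*\zeta,\ g\big).
\end{gather*}
Write $\eta=\theta-\pi^*\zeta$. Orthogonality to $\bb$ and to the $\ba(e)$ says that
$$f=\eta(E),\qquad \mathrm{pr}_C(\pi_*Y\oplus\zeta)=-(A_{h^*\eta}\oplus\alpha_{h^*\eta}).$$
On the kernel of $\Psi$, therefore, $\pi_*Y$, $\zeta$, $\theta$, $f$ and $g$ vanish, and then $Y=0$ by (ii). So $\Psi$ is an isomorphism. Since $\Psi^{-1}(e,0,0)=(\ba(e),\xi)$, the map $h$ is smooth. Define $\tilde\Lambda\eta$ to be the $Y$-component of $\Psi^{-1}(0,\eta,0)$. The displayed identities give \eqref{compat} and $\bc(\eta)\in\bL$, and the isotropy of $\bc(\eta)$ shows that $\Lambda$ is skew. The two constructions are inverse to each other.
\end{proof}

Over $P_0$, any $h$ has the form \eqref{hLambda} for a unique $\beta$. Equation \eqref{compat} prescribes the contraction of $\Lambda$ with the hyperplane $\pi^*T^*P$, so it determines $\Lambda$, and its solution is the one in \eqref{hLambda}. As $Q_0$ is dense, \emph{almost prequantizations correspond to those $\beta$ for which \eqref{hLambda} extends smoothly to $Q$.} By Lemma \ref{div}, they form an affine space over $\cB$ if there are any.

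\begin{lemma}\label{exist}
An almost prequantization exists iff $L$ lifts to $Q$.
\end{lemma}
\begin{proof}
Necessity follows from \eqref{hLambda}. Conversely, local frames of $L$ and a partition of unity on $P$ give a smooth invariant $h_0$ with $\pi_*h_0=\rho$. Let $\beta_0$ be its cochain, and let $\Lambda_0$ be a lift of $\Pi$. Then
$$\Lambda_0=\Pi^H+E\wedge(A_{\beta_0}+D)^H$$
for some vector field $D$ on $P_0$. For each 1-form $\xi$ on $P$, \eqref{Pi} gives
\begin{equation}\label{defect}
\tilde\Lambda_0\pi^*\xi-h_0(\ell(\xi))=\xi(D)E .
\end{equation}
By Lemma \ref{div}, $D$ extends to a smooth invariant section of $\pi^*TP$. Decomposing $D\oplus0$ along $L\oplus C$, we get $D=\rho(e)+A_\delta$ with smooth invariant sections $e$ of $\pi^*L$ and $\delta$ of $\pi^*L^*$. The smooth tensors $h_0+\delta\otimes E$ and $\Lambda_0-E\wedge h_0(e)$ have the form \eqref{hLambda} with $\beta=\beta_0+\delta$.
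\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exist} we may assume that $L$ lifts. Given an almost prequantization, define its curvature $R$ by
\begin{equation}\label{curv}
[h(e_1),h(e_2)]-h([e_1,e_2])=-R(e_1,e_2)E .
\end{equation}
Lemma \ref{div} shows that $R\in\cC^2$, and \eqref{hLambda} gives $R=\rho^*\Omega-d_L\beta$. Hence the curvatures of the almost prequantizations fill out exactly one class in $H^2_L(P;Q)$. This description of $c_L(Q)$ uses neither $C$ nor $\sigma$. The same is true of the description of $\cB$ as the space of differences of the maps $h$.

It remains to prove that $\bL$ is integrable iff $R=\Upsilon$. By continuity we may work on $Q_0$. The substitution \eqref{diracize} turns $\ba(e)$ into $h(e)\oplus e^t\pi^*\xi$ and $\bb$ into $-E\oplus d(e^t)$. Bracketing with the latter is the operator $-\cL_E$, which annihilates all these sections. Moreover
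\begin{align*}
[\ba(e_1),\ba(e_2)]&=[h(e_1),h(e_2)]\oplus e^t\big(\pi^*(\cL_{X_1}\xi_2-i_{X_2}d\xi_1)+\xi_1(X_2)\,dt\big)\\
&=\ba([e_1,e_2])+\Upsilon(e_1,e_2)\,\bb+(\Upsilon-R)(e_1,e_2)\,(E\oplus0).
\end{align*}
By (ii), $(E,0)\oplus(0,0)\notin\bL$ on $Q_0$, so integrability forces $R=\Upsilon$. Conversely, if $R=\Upsilon$, the integrability tensor vanishes whenever two of its arguments lie in the span of $\bb$ and the $\ba(e)$. This span has corank one, so the totally skew tensor vanishes identically. (This last observation is taken from \cite{WZ} and \cite{ZZ}.)
\end{proof}

\begin{remark}\label{gauge}
A smooth invariant map $\varphi:Q\to U(1)$ defines a gauge transformation of $Q$, which replaces $\beta$ by $\beta+d_L\varphi$. So when \eqref{cond} holds, the gauge classes of prequantizations on $Q$ form a principal homogeneous space for $(\cB\cap\ker d_L)/\{d_L\varphi\}$.
\end{remark}

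\begin{remark}
For a free action, $\cB=\Omega^1_L(P)$ and $c_L(Q)=\rho^*c_1(Q)$. The sections $\ba(e)$, $\bb$ and $\bc(\sigma)$ are then the generators in Theorem 4.1 of \cite{WZ}, so we recover that theorem together with its converse. If $P$ is Poisson, then for any action $\bL$ is the graph of the Jacobi structure $(\Lambda,E)$.
\end{remark}

\begin{example}
Let $f\ge0$ be a defining function for a union $Z$ of boundary components of $P$. Let $K$ be a hermitian line bundle and $Q=\{v\in K:|v|^2=f\}$. Near $Z$ the projection is $(y,z)\mapsto(y,|z|^2)$ with $z\in\CC$. Thus $\cO=C^\infty(P)$, and $E\wedge\partial_f^H$ is a nonzero constant bivector. It follows that $\cB=\Omega^1_L(P)$, and that a vector field lifts iff it is tangent to $Z$. If $\rho(L)$ is tangent to $Z$, so is $\Pi$, and we may take $\beta=0$ with $\sigma$ induced by a connection on $K$.

Hence \eqref{cond} says that $\rho(L)$ is tangent to $Z$ and that the unit circle bundle of $K$ satisfies \eqref{WZcond}. This covers the pinching construction in Section 8 of \cite{WZ}, and shows that it yields no new prequantizable manifolds.
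\end{example}

\section{The prequantization representation}\label{rep}

A function $g$ on $P$ is admissible if $L$ has a section $e_g=X_g\oplus dg$, and then $\{f,g\}=X_gf$. A function $\psi$ on $Q$ is admissible if $\bL$ has a section $(Y_\psi,f_\psi)\oplus(d\psi,\psi)$, and such functions form a Lie algebra under $\{\psi',\psi\}=Y_\psi\psi'+f_\psi\psi'$ \cite{Wa}. For a prequantization,
$$\ba(e_g)+g\,\bb=(-\hat g,0)\oplus(\pi^*dg,\pi^*g),\qquad \hat g=gE-h(e_g).$$
So $\pi^*$ is a homomorphism of Lie algebras of admissible functions, and $\{\pi^*g,\cdot\}=\hat g$. Let $\mathcal H^n$ be the sheaf on $P$ of complex admissible functions $\psi$ on sets $\pi^{-1}(U)$ with $E\psi=2\pi in\psi$. Since $\hat g$ is invariant, $g\mapsto\hat g$ is a representation on $\mathcal H^n$. It need not be faithful (\cite{WZ}, Ex.~5.1), but this cannot happen on a closed manifold.

\begin{proposition}\label{faith}
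If $P$ is closed and $n\ne0$, the representation on $\mathcal H^n$ is faithful.
\end{proposition}
\begin{proof}
For a principal bundle, Proposition 5.2 of \cite{WZ} states that $\hat g$ annihilates $\mathcal H^n$ only if $(\hat g,0)\oplus(0,0)\in\bL$. So if $g$ acts trivially, this inclusion holds on $Q_0$, and hence on $Q$. Adding $\ba(e_g)$ gives $(gE,0)\oplus(\pi^*dg,0)\in\bL$. Pairing with the $\ba(e)$, we see that $0\oplus dg$ is a section of $L$, and so $h(0\oplus dg)=gE$.

If $g\neq0$, it has an extremum $m$ with $g(m)\ne0$. In a local frame of $L$ we get $gE=\sum f_i\,h(e_i)$, where the $f_i$ are functions on $P$ vanishing at $m$. Thus the orbit over $m$ is a fixed point. Let $J$ be the linearization of $E$ there. Then $g(m)J=\sum(df_i\circ\pi_*)\otimes h(e_i)$ and $\pi_*J=0$, so $J^2=0$. This is impossible for the generator of a nontrivial representation of $U(1)$.
\end{proof}

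\section{Monopole bundles}\label{mono}

Let $s_1,s_2,s_3$ be the Pauli matrices. The Hopf map $\mu:\CC^2\to\RR^3$ is given by $\mu_i(z)=z^*s_iz$. It satisfies $|\mu(z)|=|z|^2$ and is the orbit map for the action of $U(1)$ by scalars.

Let $Z$ be a closed submanifold of codimension three, disjoint from $\partial P$. Let $q\geq0$ be a smooth function whose zero set is $Z$ and whose normal Hessian along $Z$ is nondegenerate. A {\bf monopole bundle} for $q$ is a circle space which is free over $P\setminus Z$ and which, near each point of $Z$, has the form
$$(y,z)\mapsto(y,x)=(y,\mu(z))$$
in coordinates where $q=|x|^2$. The {\bf charge} of a class $c\in H^2(P\setminus Z,\ZZ)$ along a component of $Z$ is the absolute value of $c$ on a small linking sphere. The following construction is familiar in the theory of semifree actions; compare \cite{HKS}.

\begin{lemma}\label{build}
If all charges of $c$ equal one, there is a monopole bundle for $q$ whose Chern class over $P\setminus Z$ is $c$.
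\end{lemma}
\begin{proof}
By the Morse-Bott lemma, a neighborhood of $Z$ is a disc bundle in a euclidean vector bundle $N$, with $q=|x|^2$. Orient $N$ so that $c$ has fiber integral $1$. By the Gysin sequence the Euler class of $N$ vanishes. In rank three this class is $W_3(N)$, so the structure group lifts from $SO(3)$ to $Spin^c(3)=U(2)$. We obtain a hermitian bundle $V$ of rank two with a fiberwise Hopf map $V\to N$.

After changing the sign of this map if necessary, its Chern class off the zero section also has fiber integral $1$. By the Gysin sequence again, it differs from $c$ by a class pulled back from $Z$. We remove the difference by tensoring $V$ with a line bundle, and glue the disc bundle in $V$ to the principal bundle with class $c$.
\end{proof}

\begin{proposition}\label{hopf}
Let $Q$ be a monopole bundle for $q$, and put $r=\sqrt q$. Then
\begin{enumerate}
\item[(a)] $\cO=C^\infty(P)+rC^\infty(P)$;
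\item[(b)] $L$ lifts to $Q$ iff $\rho(e)q\in qC^\infty(P)$ for all $e\in\Gamma(L)$;
\item[(c)] $\cB=\{\delta\in\cC^1:A_\delta q\in r\cO\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
All statements are local. By Schwarz's theorem \cite{Sch}, smooth invariant functions are smooth functions of the generating invariant polynomials $y$, $\mu$ and $|z|^2=r$. Splitting into even and odd parts in the last variable gives (a).

Next we claim that
\begin{equation}\label{ideal}
C^\infty(P)\cap r\cO=qC^\infty(P).
\end{equation}
Suppose that $f_0$, $f_1$ and $r(f_0+rf_1)$ are smooth on $P$. Then $rf_0$ is smooth. The product of $|x|$ with a nonzero polynomial is never a polynomial, so the Taylor series of $f_0$ in $x$ vanishes along $Z$. Hence $f_0/r$ is smooth, which proves the claim.

The following fields lift. The $\partial_{y_a}$ do so trivially. The Euler field and the rotation fields of $\RR^3$ lift to linear vector fields. The field $r\partial_{x_i}$ lifts to $\frac14\operatorname{grad}\mu_i$. Finally
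$$\Pi_0=x_1\partial_{x_2}\wedge\partial_{x_3}+x_2\partial_{x_3}\wedge\partial_{x_1}+x_3\partial_{x_1}\wedge\partial_{x_2}$$
lifts to a constant bivector, because $\mu$ is a moment map for $SU(2)$. In particular $rX$ and $q\Theta$ lift for every vector field $X$ and bivector field $\Theta$ on $P$.

If a vector field $X$ on $P$ lifts, then $Xq=2rXr\in r\cO$, so $q$ divides $Xq$ by \eqref{ideal}. Conversely, if $q$ divides $Xq$, we subtract a multiple of the Euler field to get $Xq=0$. By the division lemma $X$ is then a combination of rotations and the $\partial_{y_a}$, so it lifts.

To finish (b) we must lift $\Pi$, assuming that $q$ divides $\rho^*dq$. By \eqref{Pi}, $q$ divides $\tilde\Pi dq$. So in each mixed term $\partial_{y_a}\wedge X_a$ of $\Pi$, the field $X_a$ lifts. Identify the purely normal part of $\Pi$ with a 1-form $\theta$ in the variables $x$, using the volume form of $\RR^3$. Then $dq\wedge\theta=q\theta'$ with $\theta'$ smooth, and $dq\wedge\theta'=0$. Two applications of the division lemma give $\theta'=dq\wedge\theta''$ and $\theta=q\theta''+f\,dq$. Thus the normal part has the form $q\Theta+2f\Pi_0$, and it lifts.

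For (c), Lemma \ref{div} shows that $\delta\in\cC^1$ lies in $\cB$ iff $A_\delta$ lifts, since $F$ has codimension four. By (a), $A_\delta=X_0+rX_1$ with $X_0,X_1$ smooth on $P$. This field lifts iff $q$ divides $X_0q$, which by \eqref{ideal} means that $A_\delta q\in r\cO$.
\end{proof}

Monopoles already weaken \eqref{WZcond} for regular Poisson manifolds.

\begin{example}\label{torus}
The transformations
$$(y,z)\mapsto(y+(1,0),\,e^{-\pi iy_2/2}s_1z),\qquad (y,z)\mapsto(y+(0,1),\,e^{\pi iy_1/2}s_2z)$$
of $\RR^2\times\CC^2$ commute. They preserve the vector fields $Y_1=\partial_{y_1}+\frac14y_2E$ and $Y_2=\partial_{y_2}-\frac14y_1E$. The quotient $Q$ is a monopole bundle over a flat $\RR^3$-bundle $P\to\TT^2$, and $\Lambda=2Y_1\wedge Y_2$ projects to the Poisson structure whose leaves are horizontal, with symplectic form $\frac12dy_1\wedge dy_2$. Since $[Y_1,Y_2]=-\frac12E$, we have $R=\Upsilon$. So $(\Lambda,E)$ is a prequantization.

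Along the zero section, $dy_1$ and $dy_2$ span a subalgebroid isomorphic to $T\TT^2$. Restricting \eqref{WZcond} to it would make $\frac12dy_1\wedge dy_2$ integral. Hence no circle bundle prequantizes $P$.
\end{example}

\section{Prequantization across singular leaves}\label{leaves}

We now give a criterion which involves only $(P,L)$. In this section $P$ has no boundary. Then neither has $Q$, since by the equivariant collar theorem $\partial Q$ would contain free orbits.

\begin{theorem}\label{remov}
Let $Z$ be a closed subset of the Dirac manifold $(P,L)$ which is a union of compact leaves with isotropy $\su$.
\begin{enumerate}
\item[(a)] A class $c\in H^2(P\setminus Z,\ZZ)$ is the Chern class of a prequantization of $(P,L)$ which is free over $P\setminus Z$ if and only if
\begin{equation}\label{outside}
\rho^*c=[\Upsilon]\ \text{ in }H^2_L(P\setminus Z)\quad\text{and every charge of $c$ is $0$ or $1$.}
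\end{equation}
\item[(b)] Suppose that every leaf outside $Z$ has codimension at most one or has isotropy $\slr$. Then $(P,L)$ has a prequantization on some circle space if and only if some $c$ satisfies \eqref{outside}.
\end{enumerate}
\end{theorem}

\subsection{The neighborhood of a leaf}
Let $S$ be a leaf in $Z$ and $p:U\to S$ a tubular neighborhood, so small that $\tau=p_*\rho:L\to TS$ is onto at each point. Put $K=\ker\tau$. Near $S$, the Dirac structure induced on a fiber of $p$ is Poisson, and its Lie algebroid is the restriction of $K$. It vanishes on $S$, with linear part $\su^*$. By Conn's theorem \cite{Conn}, a smooth Poisson structure with compact semisimple linear part at a zero is locally linearizable. So a given fiber has coordinates $x$ in which the structure is $\Pi_0$.

Take coordinates $y$ on $S$ and sections $e_a$ of $L$ with $\tau e_a=\partial_{y_a}$. Their flows are automorphisms of the Lie algebroid $L$ which permute the fibers of $p$, so they preserve $K$. Transporting $x$ by these flows, we obtain a chart $V\times B$, with $V\subset S$ and $B\subset\RR^3$ a ball, in which $K$ is the action algebroid for the rotation action of $\su$.

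For reasons of dimension, each set $V\times\{|x|=\text{const}\}$ is open in a leaf. By Stokes' theorem, the area of the $K$-orbit through $(y,x)$ for the leafwise 2-form does not depend on $y$, so it equals $4\pi|x|$. Hence $r=|x|$ is independent of the chart. Since $S$ is compact, we may shrink $U$ to a set $\{r<\epsilon\}$ covered by such charts. The function $q=r^2$ is smooth and constant on leaves. We also see that $Z$ is a submanifold whose components are leaves.

If $SU(2)$ acts on a manifold $M$, then
\begin{equation}\label{whitehead}
H^1(\su,C^\infty(M))=H^2(\su,C^\infty(M))=0
\end{equation}
(compare \cite{GW}). Indeed, the cochains are the invariant forms along the first factor of $SU(2)\times M$, and Hodge theory on $S^3$ provides invariant primitives.

\begin{lemma}\label{extend}
Let $\cO_U$ be either $C^\infty(U)$ or $C^\infty(U)+rC^\infty(U)$. A $d_L$-closed 2-cochain $\omega$ with coefficients in $\cO_U$ which is exact on $U\setminus S$ has a primitive with coefficients in $\cO_U$.
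\end{lemma}
\begin{proof}
Apply \eqref{whitehead} to $V\times B$, to $V\times(B\setminus0)$, and to $V\times\mu^{-1}(B)$, averaging over $U(1)$ in the last case. Since $d_K$ is $C^\infty(S)$-linear, a partition of unity on $S$ shows that $K$ has no cohomology in degrees one and two with coefficients in $\cO_U$ or in $C^\infty(U\setminus S)$. The same is true after tensoring with $p^*T^*S$.

Subtracting a coboundary, we may thus assume that $\omega$ vanishes on $\wedge^2K$. Let $e$ be a section of $L$ projecting under $\tau$ to a vector field on $S$. Then $[e,\cdot]$ preserves $\Gamma(K)$. So $i_e\omega|_K$, which depends only on $\tau e$, is $d_K$-closed. Hence $i_e\omega|_K=-d_K(\gamma(e))$ for a 1-cochain $\gamma$ which vanishes on $K$ and has coefficients in $\cO_U$. After subtracting $d_L\gamma$ we have $i_k\omega=0$ for all $k\in K$.

Being closed, $\omega$ is now also $K$-invariant. Therefore $\omega=\tau^*\nu_r$ for a family of 2-forms $\nu_r$ on $S$, $0\le r<\epsilon$. This family is smooth in $r^2$ for the first choice of $\cO_U$ and smooth in $r$ for the second. As $r$ is constant on leaves, $d_L\tau^*=\tau^*d$ on such families.

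On $U\setminus S$ we still have $\omega=d_L\lambda$ for some $\lambda$. The restriction $\lambda|_K$ is closed, hence exact, so we may assume that it vanishes. Then $\lambda$ is $K$-invariant, and so it too comes from a family of forms on $S$. Thus $\nu_r$ is exact for $r>0$. Let $G$ be the Green operator of a metric on the compact manifold $S$. The identity $\nu_r=dd^*G\nu_r$ holds for $r>0$, and by continuity for $r=0$. The required primitive is $\tau^*d^*G\nu_r$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{remov}]
Assume \eqref{outside}, and choose a locally finite family of disjoint neighborhoods $U$ as above. By the exact sequence of the pair and the Thom isomorphism, $c$ extends over the leaves of charge zero. Extend the functions $r^2$ around the other leaves to a function $q$ which is positive elsewhere, shrinking the sets $U$ if necessary. Lemma \ref{build} gives a monopole bundle $Q$, and $L$ lifts to it by Proposition \ref{hopf}(b).

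Choose an almost prequantization $(h,\Lambda)$ with curvature $R$. By \eqref{outside}, $R-\Upsilon=d_L\lambda$ on $P\setminus Z$. On each $U$, Lemma \ref{extend} gives another primitive $\gamma$, with coefficients in $\cO$. Let $\chi(r)$ be a cutoff function equal to $1$ near $r=0$. Put $\delta=\chi\gamma+(1-\chi)\lambda$ on each $U$, and $\delta=\lambda$ elsewhere. Since $d_L\chi=0$, we obtain
$$\delta\in\cC^1,\qquad d_L\delta=R-\Upsilon .$$

It remains to show that $\delta\in\cB$. Near a leaf of charge one, $e_q=0\oplus dq$ is a section of $L$ which commutes with all others. By \eqref{Pi}, $A_\delta q=\delta(e_q)$. Equation \eqref{defect}, with $D=0$, gives $h(e_q)=2r\tilde\Lambda\,dr$. The smooth field $\tilde\Lambda\,dr$ is therefore vertical, and Lemma \ref{div} yields $h(e_q)=wE$ with $w\in r\cO$. For any section $e$ of $L$,
$$R(e,e_q)=-\rho(e)w,\qquad\Upsilon(e,e_q)=0,\qquad d_L\delta(e,e_q)=\rho(e)\big(\delta(e_q)\big).$$
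So the element $\delta(e_q)+w$ of $\cO$ is constant on leaves, and hence is a smooth function of $r\geq 0$. It vanishes at $r=0$, because $e_q$ and $w$ do. Thus $\delta(e_q)\in r\cO$, and $\delta\in\cB$ by Proposition \ref{hopf}(c). Now Theorem \ref{main} applies.
\end{proof}

\subsection{Where the action can fail to be free}

\begin{proof}[Proof of necessity in Theorem \ref{remov}]
Let a prequantization on a circle space $Q$ be given. If it is free over $P\setminus Z$, its Chern class there satisfies $\rho^*c=[\Upsilon]$ by Theorem \ref{main}. So we have to bound the charges, and to show that in case (b) the action is free over $P\setminus Z$.

Let $m\in P$, and let $T$ be a small ball through $m$, transverse to the leaf and of complementary dimension. Since $\pi_*h=\rho$, the map $\pi$ is transverse to $T$, and $Q_T=\pi^{-1}(T)$ is a manifold. Choose sections $e_a$ whose anchors form a basis of the tangent space of the leaf at $m$. The flows of the $\rho(e_a)$ and $h(e_a)$ identify $\pi$ near $m$, equivariantly, with a product map $V\times Q_T\to V\times T$. In particular the free orbits are dense in $Q_T$.

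If $\dim T=0$, the orbit over $m$ is therefore free. If $\dim T=1$, a nonfree orbit in the surface $Q_T$ would be a center of rotation or the core of a M\"obius band. Either gives an endpoint of the orbit space, and $T$ has none. So the action is free over all leaves of codimension at most one.

Suppose that the isotropy at $m$ is $\su$ or $\slr$. The transverse Poisson structure has an isolated zero at $m$, so the action is free over $T\setminus m$. A nontrivial finite stabilizer over $m$ would act freely on the unit sphere of a three-dimensional slice. Then $T$ would be locally a cone on $\RR P^2$, which is not a manifold. Thus the orbit over $m$ is either free, and the charge is zero, or it is a fixed point $u$. In the second case $Q_T$ is, near $u$, the space $\CC^2$ with the scalar action. By excision the quotient of a small 3-sphere generates $H_2(T\setminus m)$, so the charge is one. This proves (a).

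For (b) we must exclude a fixed point $u$ when the isotropy is $\slr$. Let $x_i$ be coordinates on $T$ centered at $m$, regarded as invariant functions of $z\in\CC^2$. Let $\Lambda_T$ be the $Q_T$-component of $\Lambda$ along $Q_T$. Since $\Lambda$ projects to $\Pi$, equation \eqref{isot} gives
\begin{equation}\label{sl2}
\Lambda_T(dx_i,dx_j)=\sum_k c_{ij}^kx_k+O(|x|^2),
\end{equation}
where the $c_{ij}^k$ are structure constants of $\slr$. This Lie algebra is perfect, so $|x|\le\text{const}\,|dx|^2$ near $u$.

By invariance, the Taylor series of $x_i$ has no linear term, and its quadratic term is a hermitian form $H_i$. Suppose that all $H_i$ vanish. Let $M_j(s)$ be the maximum of the $j$-th derivatives of $x$ on $\{|z|\le s\}$. Then $M_0=O(s^3)$ and $M_2=O(s)$. The standard interpolation inequality on a ball gives
$$M_0\le\text{const}\,M_1^2\le\text{const}\,M_0\,(M_2+s^{-2}M_0)=O(s)\,M_0 .$$
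So $x$ vanishes near $u$, which is absurd.

Thus the $H_i$ are not all zero. By \eqref{sl2} and simplicity, they span a copy of $\slr$ under the constant Poisson bracket $\Lambda_T(u)$. Their hamiltonian vector fields define a nontrivial complex linear representation on $\CC^2$, which must be the complexified standard one. In a real basis for this representation, the only three-dimensional submodule of the hermitian matrices is that of the real symmetric ones. Hence some combination of the $H_i$ is positive definite. The same combination of the $x_i$ has a local minimum at $u$, contradicting the openness of the orbit map.
\end{proof}

\subsection{Examples}
Let $\omega_0$ be the rotation invariant form of area one on $S^2$, and also its pullback to $\RR^3\setminus0$.

\begin{example}\label{sphere}
Let $P=\{|x|^2+t^2=\kappa^2\}\subset\su^*\times\RR$, with Poisson structure $\Pi_0$. Its leaves are the two poles, which form $Z$, and spheres of area $a(t)=4\pi\sqrt{\kappa^2-t^2}$. Take $c=n[\omega_0]$. After averaging over $SO(3)$, a solution of $n\rho^*\omega_0=\Upsilon+d_L\beta$ on $P\setminus Z$ has the form $\beta=f(t)\partial_t$, and the equation becomes
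\begin{equation}\label{ode}
n=a-fa' .
\end{equation}
The only zero of $a'$ is a simple one at $t=0$, so \eqref{ode} is solvable iff $n=4\pi\kappa$. A principal bundle over $P$ would have $n=0$. Hence \eqref{WZcond} fails for every $\kappa$, while by Theorem \ref{remov}(b) \emph{$P$ has a prequantization if and only if $4\pi\kappa=1$.} The representation is faithful by Proposition \ref{faith}. Products with tori carrying the zero Poisson structure give such examples in every dimension greater than three.

The solution can be written down. Let $\Lambda_0$ be the constant lift of $\Pi_0$ to $\CC^2$, put $r=|z|^2$, and orient the circle so that $\tilde\Lambda_0dr=-E/4\pi$. Let $W$ be the Euler field of $\CC^2$. For $\kappa=1/4\pi$, the bivector field
$$\Lambda=\Lambda_0+E\wedge\Big(\frac12W+\frac{rt}{\kappa+r}\,\partial_t\Big)$$
is tangent to the 4-sphere $Q=\{r^2+t^2=\kappa^2\}\subset\CC^2\times\RR$. The Jacobi structure $(\Lambda,E)$ prequantizes $P$, with $\pi(z,t)=(\mu(z),t)$.
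\end{example}

\begin{example}\label{sharp}
The hypothesis on the isotropy in Theorem \ref{remov}(a) cannot be dropped. Let $P=S^2\times\RR^3$, with leaves $S^2\times\{x\}$ of area $a=\sqrt2+|x|^2$, and let $Z=S^2\times\{0\}$. On $\RR^3\setminus0$ there is a vector field $A$ with $Aa=a$, so $\Upsilon$ is exact on $P\setminus Z$. Hence \eqref{outside} holds for the classes of charge $0$ and $1$ pulled back from $\RR^3\setminus0$.

Nevertheless $P$ has no prequantization. Since $da=0$ along $Z$, the bundle $T^*Z\cong TZ$ is a subalgebroid of $L$, on which $\Upsilon=\sqrt2\,\omega_0$. If the stabilizer over $Z$ were $\ZZ_k$, then $h$ would define a connection of curvature $k\sqrt2\,\omega_0$ on the circle bundle $\pi^{-1}(Z)$. If $\pi^{-1}(Z)$ were fixed, the linearization of $h$ would define, on a summand of weight $k\neq0$ of the normal bundle of $F$ along $\pi^{-1}(Z)$, a connection with curvature $\pm2\pi ik\sqrt2\,\omega_0$ times the identity. Both contradict the integrality of Chern numbers.
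\end{example}

\section{Twisted Dirac manifolds}\label{twisted}

For a 2-form $B$ put $L_B=\{X\oplus(\xi+i_XB):X\oplus\xi\in L\}$. Given a closed 3-form $\phi$, we call a maximal isotropic subbundle $L$ a {\bf $\phi$-twisted Dirac structure} \cite{SW} if $L_B$ is Dirac for every local primitive $B$ of $\phi$. The $L_B$ induce a Lie algebroid structure on $L$, and their canonical cocycles become $\Upsilon+\rho^*B$.

A 1-form $\gamma$ on the base of a circle space acts on $\cE^1(Q)$ through \eqref{diracize} and the closed 2-form $d(e^t\pi^*\gamma)$. This is an extended B-field transformation in the sense of \cite{WZ}. It fixes $\bb$ and every $(Y,0)\oplus(0,0)$ with $\pi_*Y=0$, and it takes $\ba(e)+\gamma(X)\bb$ to
$$(h(e)-\gamma(X)E,0)\oplus(\pi^*(\xi+i_Xd\gamma),0).$$
So it takes almost prequantizations of $L_B$ to those of $L_{B+d\gamma}$, replacing $\beta$ by $\beta-\rho^*\gamma$.

Fix a gerbe with connection whose curvature is $\phi$ (see \cite{Hit}). On an open cover $\{U_i\}$ it is given by a $U(1)$-valued cocycle $g_{ijk}$ and by forms $\gamma_{ij}=-\gamma_{ji}$ and $B_i$ with
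$$\gamma_{ij}+\gamma_{jk}+\gamma_{ki}=dg_{ijk},\qquad B_j-B_i=d\gamma_{ij},\qquad dB_i=\phi .$$

\begin{definition}
A {\bf twisted circle space} $Q$ consists of circle spaces $Q_i$ over $U_i$ and isomorphisms $f_{ij}=f_{ji}^{-1}:Q_i\to Q_j$ over $U_i\cap U_j$, such that $f_{ki}f_{jk}f_{ij}$ is the action of $g_{ijk}$. A {\bf prequantization} of $L$ on $Q$ is a family of prequantizations $\bL_i$ of $L_{B_i}$ on $Q_i$ such that $f_{ij}$, followed by the action of $\gamma_{ij}$, takes $\bL_i$ to $\bL_j$.
\end{definition}

\begin{theorem}\label{twist}
If each $L_{B_i}$ lifts to $Q_i$, there are almost prequantizations on the $Q_i$ which match in this way. Their curvatures define a global cocycle $R_i-\rho^*B_i-\Upsilon$, whose class in $H^2_L(P;Q)$ is independent of choices. A prequantization on $Q$ exists if and only if each $L_{B_i}$ lifts and this class vanishes. If all the actions are free, $\phi$ must be exact.
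\end{theorem}
\begin{proof}
Going around a triple intersection changes $\beta$ by
$$d_Lg_{ijk}-\rho^*(\gamma_{ij}+\gamma_{jk}+\gamma_{ki})=0$$
(see Remark \ref{gauge}). So the sheaves of almost prequantizations of the $L_{B_i}$ glue to a sheaf on $P$. The transition maps preserve $\cO$ and differences of the cochains $\beta$. Thus $\cC^\bullet$ and $\cB$ glue as well, which defines $H^2_L(P;Q)$.

By Lemma \ref{exist}, the sheaf of almost prequantizations is a torsor under $\cB$. As $\cB$ is a sheaf of $C^\infty$-modules, the torsor has a global section. On overlaps $R_j=R_i+\rho^*d\gamma_{ij}$, so the cocycles $R_i-\rho^*B_i-\Upsilon$ agree. Changing the section by $\delta\in\cB$ subtracts $d_L\delta$ from them. By the proof of Theorem \ref{main}, they vanish iff all $\bL_i$ are integrable.

If the actions are free, the same argument gives connection forms with $\sigma_j=f_{ij*}\sigma_i+\pi^*\gamma_{ij}$. The forms $B_i-\Omega_i$ then define a global primitive of $\phi$.
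\end{proof}

The next example is modelled on the Cartan-Dirac structure of $SU(2)$ in its two exponential charts. The gerbe is the one which Hitchin \cite{Hit} attaches to points in a 3-manifold. The suspended Hopf map $S^4\to SU(2)$ also occurs as a group valued moment map \cite{AMW}.

\begin{example}
Let $k=1$ or $2$. Glue two copies $U_\pm$ of the ball $\{4\pi r<k\}$ in $\su^*$, away from their centers, by $x\mapsto x-kx/4\pi r$. The result is $S^3$. In the coordinates of $U_+$, the two Poisson structures $L_\pm$ have leafwise forms $4\pi r\,\omega_0$ and $(4\pi r-k)\omega_0$. Choose 2-forms $B_\pm$ on $U_\pm$ with $B_+-B_-=k\omega_0$. Then $L=(L_\pm)_{-B_\pm}$ is twisted by $\phi=dB_\pm$, whose integral is $\pm k$. So free actions are excluded.

On a punctured ball the analogue of \eqref{ode}, with $a=4\pi r$, is solvable for every $n$. Theorem \ref{remov} therefore gives prequantizations $Q_\pm$ of $L_\pm$ whose Chern classes on the overlap are $n_\pm[\omega_0]$, with $n_+=1$ and $n_-=1-k$. On the overlap choose connections $\sigma_\pm$ with curvatures $n_\pm\omega_0$. Then $\beta_+-\beta_-$ is closed, hence exact by \eqref{whitehead}. Changing $\sigma_+$ by an exact form, we arrange that $\beta_+=\beta_-$.

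Refine $\{U_+,U_-\}$ to a cover whose nonempty double intersections are contractible and miss the centers. Restrict $Q_\pm$, $B_\pm$ and $\sigma_\pm$ to it. Choose any isomorphisms $f_{ij}=f_{ji}^{-1}$, define $g_{ijk}$ by their triple products, and define $\gamma_{ij}$ by $\sigma_j=f_{ij*}\sigma_i+\pi^*\gamma_{ij}$. These data form a gerbe with curvature $\phi$ and a prequantization of $L$ with $k$ fixed points.
\end{example}

\section{Final remarks and questions}\label{final}

\subsection{Intrinsic criteria}
Theorem \ref{main} settles the existence problem on each circle space. We have eliminated $Q$ from the criterion only under the hypotheses of Theorem \ref{remov}. Examples \ref{torus} and \ref{sharp} show that leaves with abelian isotropy behave differently, and the first of them suggests that their holonomy should enter an intrinsic criterion for general Dirac manifolds.

\subsection{Singular prequantization spaces}
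The bound on the charges comes from the requirement that $Q$ be a manifold; charge $n$ leads to the local model $\CC^2/\ZZ_n$. Compact isotropy algebras of higher rank lead to worse singularities. We do not know whether a suitable class of stratified Dirac-Jacobi spaces prequantizes the Cartan-Dirac structure of every compact simply connected Lie group at every integral level.

\begin{thebibliography}{99}

\bibitem{AMW} A.~Alekseev, E.~Meinrenken and C.~Woodward, Duistermaat-Heckman measures and moduli spaces of flat bundles over surfaces, \emph{Geom. Funct. Anal.} 12 (2002).

\bibitem{BC} H.~Bursztyn and M.~Crainic, Dirac structures, momentum maps, and quasi-Poisson manifolds, in \emph{The breadth of symplectic and Poisson geometry}, Birkh\"auser, 2005.

\bibitem{BIS} H.~Bursztyn, D.~Iglesias Ponte and P.~\v Severa, Courant morphisms and moment maps, arXiv:0801.1663.

\bibitem{CMdL} D.~Chinea, J.~C.~Marrero and M.~de Le\'on, Prequantizable Poisson manifolds and Jacobi structures, \emph{J. Phys. A} 29 (1996).

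\bibitem{Conn} J.~Conn, Normal forms for smooth Poisson structures, \emph{Ann. of Math.} 121 (1985).

\bibitem{Co} T.~Courant, Dirac manifolds, \emph{Trans. Amer. Math. Soc.} 319 (1990).

\bibitem{CZ} M.~Crainic and C.~Zhu, Integrability of Jacobi structures, arXiv:math/0403268.

\bibitem{dR} G.~de Rham, Sur la division de formes et de courants par une forme lin\'eaire, \emph{Comment. Math. Helv.} 28 (1954).

\bibitem{GW} V.~Ginzburg and A.~Weinstein, Lie-Poisson structure on some Poisson Lie groups, \emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem{HKS} J.~Harvey, M.~Kerin and K.~Shankar, Semi-free actions with manifold orbit spaces, arXiv:1805.03113.

\bibitem{Hir} Y.~Hirota, Geometric quantization of Dirac manifolds, arXiv:1311.1360.

\bibitem{Hit} N.~Hitchin, Lectures on special Lagrangian submanifolds, arXiv:math/9907034.

\bibitem{Hu} J.~Huebschmann, Poisson cohomology and quantization, \emph{J. Reine Angew. Math.} 408 (1990).

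\bibitem{IM} D.~Iglesias and J.~C.~Marrero, Lie algebroid foliations and $\cE^1(M)$-Dirac structures, \emph{J. Phys. A} 35 (2002).

\bibitem{LX} C.~Laurent-Gengoux and P.~Xu, Quantization of pre-quasi-symplectic groupoids and their Hamiltonian spaces, in \emph{The breadth of symplectic and Poisson geometry}, Birkh\"auser, 2005.

\bibitem{Pe} F.~Petalidou, On the geometric quantization of twisted Poisson manifolds, arXiv:0704.2989.

\bibitem{Sch} G.~Schwarz, Smooth functions invariant under the action of a compact Lie group, \emph{Topology} 14 (1975).

\bibitem{SW} P.~\v Severa and A.~Weinstein, Poisson geometry with a 3-form background, \emph{Progr. Theoret. Phys. Suppl.} 144 (2001).

\bibitem{Va} I.~Vaisman, On the geometric quantization of Poisson manifolds, \emph{J. Math. Phys.} 32 (1991).

\bibitem{Va2} I.~Vaisman, Geometric quantization of weak-Hamiltonian functions, arXiv:0803.0824.

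\bibitem{Wa} A.~Wade, Conformal Dirac structures, \emph{Lett. Math. Phys.} 53 (2000).

\bibitem{WZ} A.~Weinstein and M.~Zambon, Variations on prequantization, arXiv:math/0412502.

\bibitem{ZZ} M.~Zambon and C.~Zhu, On the geometry of prequantization spaces, arXiv:math/0511187.

\end{thebibliography}
\end{document}
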